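\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title[Correctors in first-passage percolation]{Correctors for the variational formula of first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krishnan's variational formula expresses the dual norm $H$ of the time constant of stationary-ergodic first-passage percolation on $\Z^d$ as an infimum. We determine the dimensions in which this infimum must be attained by a corrector, that is, by an exact solution of the cell problem that is a function of the weights. For $d=2$ it is so attained at every extreme point of $\{H\le1\}$. We assume only that passage times are integrable and that the time constant is a norm. For every $d\ge3$ we construct weights, forming a factor of an i.i.d.\ field and taking values in an arbitrarily short interval, that have no corrector for any $p\neq0$.
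\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Attach a random weight $\tau(x,y)=\tau(y,x)\in[0,\infty)$ to each nearest-neighbor edge of $\Z^d$, $d\ge2$, and suppose that the weights are stationary and ergodic. The passage time $T(x,y)$ is the infimum of the total weight of the paths from $x$ to $y$. Its growth rate
\[
m(x)=\lim_{n\to\infty}\frac{T(0,nx)}{n}
\]
is the time constant, and the dual norm $H$ of $m$ is the effective Hamiltonian.

For weights bounded away from $0$ and $\infty$, Krishnan \cite{Kr} proved that $H(p)$ is the infimum, over functions with stationary mean-zero gradient, of the essential supremum of a discrete Hamiltonian. A function that makes this Hamiltonian constant is called a corrector, and it is automatically a minimizer. Krishnan's argument produces minimizers but does not decide whether correctors exist.

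We show that the answer depends on the dimension. In the plane, the infimum is attained by a corrector at every extreme point of $\{H\le1\}$, with no assumption of independence, finite energy, boundedness or uniqueness of geodesics. In three or more dimensions there may be no corrector at all, even for bounded mixing weights.

\subsection{Correctors as Busemann Functions}
Let $A=\{\pm e_1,\dots,\pm e_d\}$. After the linear part $p\cdot x$ is added and $H(p)$ is normalized to $1$, a corrector is a solution with stationary increments of
\begin{equation}\label{eq:dpp}
u(x)=\min_{\alpha\in A}\{u(x+\alpha)+\tau(x,x+\alpha)\},\qquad x\in\Z^d.
\end{equation}
This is the dynamic programming principle for a target at infinity. Its solutions are also known as generalized Busemann functions or recovering cocycles.

Weak limits of passage times to distant targets solve \eqref{eq:dpp}, but they live on a larger probability space. Conditioning on the weights brings them back to the original space, at the price of turning \eqref{eq:dpp} into an inequality. The problem is to keep the equality while remaining a function of the weights. This is often called \emph{strong existence}.

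\subsection{Background on Correctors}
Cocycle formulas related to Krishnan's were proved by Georgiou, Rassoul-Agha and Sepp\"al\"ainen \cite{GRS} and by Janjigian, Nurbavliyev and Rassoul-Agha \cite{JNR}. The latter paper allows unbounded integrable weights that satisfy a uniform ergodic condition.

Lions and Souganidis \cite{LS} showed that stationary Hamilton--Jacobi equations need not have sublinear correctors. Damron and Hanson \cite{DH}, building on Hoffman \cite{Ho}, constructed Busemann functions on an extended space. Groathouse, Janjigian and Rassoul-Agha \cite{GJR} did so for a wide class of lattice models in all dimensions. In the continuum, Cardaliaguet and Souganidis \cite{CS} obtained sublinear correctors at extreme points of the sublevel sets of the effective Hamiltonian. They remarked that they did not know whether these have stationary increments on the original space, and did not expect so in general.

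The closest result to our planar theorem is due to Ahlberg and Hoffman \cite{AH}. They proved strong existence and uniqueness on $\Z^2$ for continuous i.i.d.\ weights under a second moment condition. They also treated ergodic weights with the lattice symmetries, $2+\e$ moments, unique passage times, upward and downward finite energy, and further conditions on geodesics. Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} proved the analogue for the i.i.d.\ planar corner growth model, and noted that the nonplanar problem is open. Both works obtain coalescence of geodesics by modifying the weights locally. In a general ergodic medium this is not possible, and geodesics need not coalesce.

\section{Main Results}

\subsection{Notation}
We write $|\cdot|_p$ for the $l^p$ norm and $B(r)=\{x\in\Z^d:|x|_\infty\le r\}$. A \emph{ray} is a self-avoiding path $\gamma=(\gamma(n))_{n\ge0}$. A path is a \emph{geodesic} if each finite segment realizes the passage time between its endpoints. A \emph{bigeodesic} is a doubly infinite self-avoiding geodesic.

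Let $\W$ be the space of weight configurations, $V^x$ its translations, and $\Prob$ the law of the weights, which is ergodic under the group $\{V^x\}$. A function on $\W$ is thus a function of the weights. An \emph{extension} is a probability space with a measure-preserving action of $\Z^d$, not necessarily ergodic, that carries a stationary copy of the weights. We use the symbols $V^x$, $\Prob$ and $\E$ on extensions too.

\subsection{Main Results}
We make two assumptions:
\begin{enumerate}
\item[(A1)] $\E\,T(0,e_i)<\infty$ for $i=1,\dots,d$;
\item[(A2)] $m(x)>0$ for all $x\in\R^d\setminus\{0\}$.
\end{enumerate}
Under (A1), Kingman's theorem \cite{Ki} gives the limit $m(x)$ almost surely and in $L^1$. It is deterministic, it extends to a seminorm on $\R^d$, and $\E\,T(0,x)=m(x)+o(|x|_1)$. Assumption (A2) says that $H(p)=\sup\{p\cdot x:m(x)\le1\}$ is finite. Put
\[
K=\{p:H(p)\le1\}=\{p:p\cdot x\le m(x)\text{ for all }x\}.
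\]

\begin{define}
A \emph{potential} on $\W$, or on an extension, is a random function $u\colon\Z^d\to\R$ such that
\[
u(x+y,\w)-u(y,\w)=u(x,V^y\w)\qquad\text{for all }x,y.
\]
It has \emph{slope} $p$ if $u(nx)/n\to p\cdot x$ almost surely for every $x\in\Z^d$.

The \emph{$u$-defect} of the directed edge $(x,y)$ is $\tau(x,y)-u(x)+u(y)$. The potential is a \emph{subsolution} if almost surely all defects are nonnegative, or equivalently $|u(x)-u(y)|\le T(x,y)$ for all $x,y$. A self-avoiding path is \emph{$u$-tight} if all its edges have defect zero. A subsolution is a \emph{solution} if almost surely there is a $u$-tight ray from every site.
\end{define}

Tight paths of a subsolution are geodesics. When the weights are positive, a potential is a solution exactly when it satisfies \eqref{eq:dpp}.

Let $S$ be the set of potentials $\phi$ on $\W$ such that each $\phi(e_i)$ is integrable with mean zero. The discrete Hamiltonian is
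\[
\cH(\phi,p,x,\w)=\max_{\alpha\in A}\frac{\phi(x)-\phi(x+\alpha)-p\cdot\alpha}{\tau(x,x+\alpha)},
\]
where $r/0$ means $+\infty$ if $r>0$ and $0$ otherwise.

\begin{define}
A function $\phi\in S$ is a \emph{corrector} for $p\ne0$ if the potential $x\mapsto(\phi(x)+p\cdot x)/H(p)$ is a solution. For positive weights this says that $\cH(\phi,p,x,\w)=H(p)$ for all $x$, almost surely.
\end{define}

We first record the formula in the generality that we need.

\begin{theorem}\label{thm:formula}
Assume \textup{(A1)} and \textup{(A2)}. For every $p\neq0$,
\begin{equation}\label{eq:formula}
H(p)=\min_{\phi\in S}\ \esssup_{\w\in\W}\ \cH(\phi,p,0,\w).
\end{equation}
\end{theorem}

The next two theorems are the main results. By homogeneity it suffices to consider $H(p)=1$.

\begin{theorem}\label{thm:plane}
Let $d=2$, assume \textup{(A1)} and \textup{(A2)}, and let $H(p)=1$.
\begin{enumerate}
\item If $p$ is an extreme point of $K$, the minimum in \eqref{eq:formula} is attained by a corrector.
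\item For any such $p$, extreme or not, there is a corrector if and only if some extension carries a solution of slope $p$.
\item If almost surely there is no bigeodesic, then each extension carries at most one solution of slope $p$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:high}
Let $d\ge3$ and $0<a<b$. There are weights with values in $[a,b]$, forming a translation-equivariant function of an i.i.d.\ field, for which there is no solution on $\W$. In particular, for no $p\neq0$ and $\phi\in S$ is $\cH(\phi,p,0,\cdot)$ almost surely constant.
\end{theorem}

These weights are mixing and satisfy all the hypotheses of \cite{Kr}.

\section{Discussion}

\subsection{Slopes That Are Not Extreme}
Extremality cannot be dropped from Theorem~\ref{thm:plane}(1). Give the vertical edges of $\Z^2$ weight $1$. Give all horizontal edges in row $j$ the weight $t_j$, where the $t_j$ are i.i.d.\ and uniform on $(1,2)$. Then $m(x)=|x|_1$ and $K=[-1,1]^2$.

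Let $u$ be a solution on $\W$ of slope $(1,r)$. Since $V^{e_1}$ acts trivially, $u(x+e_1)-u(x)$ is constant along each row, and so it equals $1$. No horizontal edge is tight, so the tight ray from the origin is vertical. This forces $|r|=1$.

\subsection{More General Edge Weights}
Theorem~\ref{thm:formula} removes the uniform ergodic condition of \cite{JNR} in the nearest-neighbor case. It needs no new method: we use the averaging of passage-time differences from \cite{Ho,DH}.

Theorem~\ref{thm:plane} applies to all planar i.i.d.\ weights for which the minimum of four copies is integrable and $\Prob(\tau=0)<1/2$; see \cite{CD,Ke} for (A1) and (A2) in this case. Laws with atoms, such as Bernoulli weights, are included.

\subsection{Busemann Functions and Geodesics}
A random coalescing geodesic in the sense of \cite{AH} is a geodesic ray $\gamma$, determined by the weights, that coalesces with the rays chosen by the same rule at the other sites. Its Busemann function $\lim_n[T(x,\gamma(n))-T(0,\gamma(n))]$ is a potential on $\W$ that satisfies \eqref{eq:dpp}. The medium of Theorem~\ref{thm:high} therefore has no random coalescing geodesic.

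\subsection{Independent Weights}
We do not decide whether correctors exist for i.i.d.\ weights when $d\ge3$. Theorem~\ref{thm:high} shows that a proof would have to use more than boundedness and mixing.

\section{Outline of Proof}

\subsection{Variational Formula}
Throughout this subsection and the next, (A1) and (A2) are in force.

\smallskip\noindent\textbf{Step 1. Slopes of subsolutions.}

\begin{lemma}\label{lem:slope}
Let $u$ be an integrable potential on an extension. There is a translation-invariant random vector $\rho$ such that $u(nx)/n\to\rho\cdot x$ almost surely and in $L^1$ for each $x\in\Z^d$. If $u$ is a subsolution, then $\rho\in K$ almost surely.
\end{lemma}

Subsolutions are integrable by (A1). On $\W$, the vector $\rho$ is constant by ergodicity.

\smallskip\noindent\textbf{Step 2. Solutions on an extension.}
The following is a version of the constructions in \cite{DH,CS,GJR}. We prove it because our hypotheses are weaker.

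\begin{prop}\label{prop:weak}
For each extreme point $p$ of $K$, some extension carries a solution of slope $p$.
\end{prop}

\begin{cor}\label{cor:sub}
For each $p\in K$ there is a subsolution of slope $p$ on $\W$.
\end{cor}

\subsection{Correctors in the Plane}
Either the solution on an extension is unique, in which case it is a function of the weights, or it is not. In the second case we show that the subsolution of Corollary~\ref{cor:sub} has a tight ray, and we build a corrector from such rays.

\smallskip\noindent\textbf{Step 1. Tight rays give a corrector.}
This step is valid in any dimension. It is a lattice form of the Lax formula with a random Aubry set as source, used by Davini and Siconolfi \cite{DS}.

\begin{lemma}\label{lem:lax}
Let $v$ be a subsolution of slope $p$ on $\W$ that has a tight ray with positive probability. Then there is a solution of slope $p$ on $\W$.
\end{lemma}

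\noindent\textbf{Step 2. Tight rays leave a half-plane.}

\begin{lemma}\label{lem:half}
Let $d=2$ and $p\in K$. There is $q\in\Z^2\setminus\{0\}$ with the following property. If $u$ is a subsolution of slope $p$ on an extension, then almost surely every $u$-tight ray $\gamma$ satisfies $q\cdot\gamma(n)\to\infty$.
\end{lemma}

\noindent\textbf{Step 3. Nonuniqueness gives tight rays.}
The next proposition is the heart of the planar proof. It is in the spirit of the theorem of Chaika and Krishnan \cite{CK} that stationary planar walks either coalesce or have bi-infinite trajectories of positive density.

\begin{prop}\label{prop:two}
Let $d=2$. Suppose that an extension carries solutions $u_1,u_2$ of the same slope $p$, with $\Prob(u_1\ne u_2)>0$. Then every subsolution $v$ of slope $p$ on $\W$ almost surely has a doubly infinite tight path.
\end{prop}

\subsection{Nonexistence in Higher Dimensions}
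We build two disjoint hierarchical networks of fast edges, colored $+$ and $-$. Hierarchies of fast roads have been used for planar examples in \cite{HM,AB,BH}. The third dimension allows two networks that run in all directions without crossing.

Every geodesic ray must use the networks on all large scales. A path pays a random toll each time it moves up a level, and the difference between the tolls of the two colors is a random walk. As a result, a solution can follow only one color in a given orthant. But the weights are unchanged when the colors are exchanged, so a function of the weights cannot prefer a color. This last obstruction resembles the one in Tsirelson's stochastic equation without a strong solution \cite{Ts}.

\section{Proof of the Variational Formula}

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
The ergodic theorem for $V^x$ gives a limit $\rho(x)$ of $u(nx)/n$, almost surely and in $L^1$. For fixed $z$, the difference
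\[
u(nx)\circ V^z-u(nx)=u(z)\circ V^{nx}-u(z)
\]
is bounded in $L^1$. So $\rho(x)$ is invariant under all translations, and hence $n^{-1}u(ny)\circ V^{nx}\to\rho(y)$ in $L^1$. The identity $u(nx+ny)=u(nx)+u(ny)\circ V^{nx}$ now shows that $\rho$ is additive. For a subsolution, $u(nx)\le T(0,nx)$ gives $\rho\cdot x\le m(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
For a cube $\Lambda\subset\Z^d$ with $N$ sites per side, let $Y$ be uniform on $\Lambda$ and independent of the weights. Set
\[
u_\Lambda(x)=T(x,-Y)-T(0,-Y),\qquad g(x)=\E\,T(0,x).
\]
By telescoping, $\E\,u_\Lambda(e_i)$ is the average of $(g(y+Ne_i)-g(y))/N$ over the sites $y$ of $\Lambda$ with smallest $i$th coordinate.

Suppose first that $p$ is exposed, so that $p$ is the only maximizer over $K$ of the inner product with some $\xi\neq0$. Then $m$ is differentiable at $\xi$ with gradient $p$ \cite[Theorem 25.1]{Ro}. Given $\eta>0$, choose $\e>0$ such that
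\[
|m(\xi+y)-m(\xi)-p\cdot y|\le\eta\e\qquad\text{for }|y|_\infty\le2\e .
\]
Take $N=\lfloor\e n\rfloor$, and put a corner of $\Lambda$ at a site closest to $n\xi$. Since $g(y)=m(y)+o(|y|_1)$, we get $|\E\,u_\Lambda(e_i)-p_i|\le3\eta$ for large $n$. By Straszewicz's theorem \cite[Theorem 18.6]{Ro}, every extreme point is a limit of exposed points. So for any extreme $p$ there are cubes $\Lambda_j$, with sides tending to infinity, such that $\E\,u_{\Lambda_j}(e_i)\to p_i$ for all $i$.

Since $|u_\Lambda(x)|\le T(0,x)$, the laws of $(\tau,u_{\Lambda_j})$ are tight in the product topology, and each $u_{\Lambda_j}(x)$ is uniformly integrable. Let $(\tau,u)$ be a subsequential limit in law. Translating by $z$ the weights and the increments of $u_\Lambda$ has the same effect on their law as replacing $\Lambda$ by $\Lambda+z$. The limit law is therefore translation invariant. It defines an extension on which $u$ is a subsolution with $\E\,u(e_i)=p_i$.

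Fix $x$ and $L$, and suppose that $|x+Y|_1>L$. The $u_\Lambda$-defects along a path from $x$ to $-Y$ add up to its weight minus $T(x,-Y)$. So there are self-avoiding paths of $L$ edges from $x$ with arbitrarily small total defect. There are only finitely many such paths, so one of them is tight. The existence of such a tight path is a closed condition on $(\tau,u)$, and it therefore holds almost surely in the limit. By K\"onig's lemma, $u$ is a solution.

Finally, the vector $\rho$ of Lemma~\ref{lem:slope} lies in $K$ and has mean $p$. As $p$ is extreme, $\rho=p$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
For extreme $p$, take $u$ from Proposition~\ref{prop:weak} and put $v(x)=\E[u(x)\mid\tau]$. This is a subsolution on $\W$ with $\E\,v(e_i)=p_i$, so it has slope $p$. Every other point of $K$ is a finite convex combination of extreme points, and convex combinations of subsolutions are subsolutions.
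\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $\phi\in S$ and $t>0$. By stationarity, $\cH(\phi,p,0,\cdot)\le t$ almost surely if and only if $(\phi(x)+p\cdot x)/t$ is a subsolution. In that case $p/t\in K$ by Lemma~\ref{lem:slope}, so $t\ge H(p)$. Conversely, let $v$ be a subsolution of slope $p/H(p)$ on $\W$. Then $\phi(x)=H(p)v(x)-p\cdot x$ belongs to $S$ and satisfies $\cH\le H(p)$.
\end{proof}

\section{Proof of Existence in the Plane}

\begin{proof}[Proof of Lemma~\ref{lem:lax}]
Let $\mathcal A$ be the set of sites from which there is a $v$-tight ray. It is almost surely nonempty by ergodicity. Put
\[
u(x)=\inf_{y\in\mathcal A}\{v(y)+T(x,y)\}.
\]
Then $u\ge v$, with equality on $\mathcal A$, and $|u(x)-u(x')|\le T(x,x')$. The field $u-v$ is finite and stationary, so $(u-v)(nx)/n\to0$ in probability. Hence $u-u(0)$ is a subsolution of slope $p$ on $\W$.

Fix $x$ and $\eta>0$. Choose $y\in\mathcal A$ and a path from $x$ to $y$ whose weight is at most $u(x)-v(y)+\eta$. Its total $u$-defect is at most $\eta$. Continue it with a $v$-tight ray from $y$. This ray lies in $\mathcal A$, so it is $u$-tight. Erasing loops gives a ray from $x$ with total $u$-defect at most $\eta$. The set of rays from $x$ is compact, so letting $\eta\to0$ produces a $u$-tight ray from $x$.
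\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
Under (A1) alone we cannot appeal to a uniform shape theorem. We use instead a grid of good lines, as Berger and Biskup \cite{BB} did for the harmonic corrector.

Choose $c>0$ with $ce_1,ce_2\in K$, and let $v_i$ be a subsolution of slope $ce_i$ on $\W$. The three components of
\[
F(x)=\bigl(u(x)-p\cdot x,\ v_1(x)-cx_1,\ v_2(x)-cx_2\bigr)
\]
have slope zero. Thus, for fixed $\e>0$, the stationary fields
\[
M_i(x)=\sup_{n\in\Z}\bigl\{|F(x+ne_i)-F(x)|_\infty-\e|n|\bigr\}
\]
are finite. By the ergodic theorem, for each integer $M$ the sets
\[
\{k:M_1(ke_2)\le M\}\qquad\text{and}\qquad\{k:M_2(ke_1)\le M\}
\]
have limiting densities in the positive and in the negative integers. These densities are conditional probabilities that tend to $1$ as $M\to\infty$.

Fix a random $M\ge\max\{M_1(0),M_2(0)\}$ for which all four densities are positive. Let $\Gamma$ be the union of the horizontal lines through the points $ke_2$ with $M_1(ke_2)\le M$ and the vertical lines through the points $ke_1$ with $M_2(ke_1)\le M$. Then
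\[
|F(y)|_\infty\le2M+\e|y|_1\qquad\text{for }y\in\Gamma .
\]
Because the densities exist and are positive, the cell of $\Gamma$ containing $x$ has diameter $o(|x|_1)$.

Let $\gamma$ be a $u$-tight ray and let $y$ be a site of $\gamma\cap\Gamma$. For $i=1,2$,
\[
u(\gamma(0))-u(y)=T(\gamma(0),y)\ge|v_i(y)-v_i(\gamma(0))|.
\]
Therefore $-p\cdot y\ge c|y|_\infty-2\e|y|_1-C$, with $C$ independent of $y$. The ray leaves every cell, so there is such a $y$ within distance $o(|\gamma(n)|_1)$ of $\gamma(n)$. Letting $\e\to0$ along a sequence, we obtain
\[
\liminf_{n\to\infty}\frac{-p\cdot\gamma(n)}{|\gamma(n)|_\infty}\ge c .
\]
Take for $q$ a positive multiple, with integer coordinates, of a nonzero rational vector $q'$ with $|q'+p|_1<c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
The potential $w=u_1-u_2$ has slope zero. Since both $u_1$ and $u_2$ are subsolutions,
\begin{equation}\label{eq:mono}
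\begin{gathered}
w\text{ is nonincreasing along $u_1$-tight paths,}\\
w\text{ is nondecreasing along $u_2$-tight paths.}
\end{gathered}
\end{equation}
As $w$ is not identically zero, there are $\alpha\in A$ and $\delta>0$ with $\Prob(w(\alpha)>\delta)>0$.

\smallskip\noindent\emph{Step 1. Good sites.}
Take $q$ from Lemma~\ref{lem:half}, and let $\mathbb L=\{x\in\R^2:q\cdot x\le|q|_1\}$. We regard paths as polygonal curves. A tight ray meets $\mathbb L$ in a bounded set. So for $R$ large, the following event has positive probability: $w(\alpha)>\delta$, and there are a $u_1$-tight ray from $0$ and a $u_2$-tight ray from $\alpha$ that meet $\mathbb L$ only within the closed disc $D$ of radius $R$ about $0$.

Fix $z\in\Z^2$ with $q\cdot z=0$ and $|z|_2>2R$. Call $k\in\Z$ \emph{good} if this event occurs after translation to $kz$. For good $k$ we choose a $u_1$-tight ray $\gamma_k$ from $kz$ and a $u_2$-tight ray $\gamma'_k$ from $kz+\alpha$. Both start in $\mathbb L$ and meet $\mathbb L$ only within $D_k=D+kz$. The discs $D_k$ are disjoint. We use planarity in the following form.

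\begin{itemize}
\item[$(*)$] Let $i<j<k$ be good. Suppose that a ray chosen at $i$ meets a ray chosen at $k$ at a site $y$. Then each ray chosen at $j$ meets one of these two rays at or before $y$.
\end{itemize}

Indeed, the two segments ending at $y$ form a curve from $D_i\cap\mathbb L$ to $D_k\cap\mathbb L$ that meets $\mathbb L$ only in these two sets. It contains an arc in the complement of $\mathbb L$ joining $D_i\cap\partial\mathbb L$ to $D_k\cap\partial\mathbb L$. After its last visit to $\mathbb L$, a ray chosen at $j$ runs from $D_j\cap\partial\mathbb L$ to infinity in the complement of $\mathbb L$. It starts between the endpoints of the arc, so it meets the arc by the Jordan curve theorem. Lattice paths that meet share a site, and $(*)$ follows.

\smallskip\noindent\emph{Step 2. Many disjoint rays.}
Call a triple $i<j<k$ of good integers a \emph{peak} if
\[
w(jz+\alpha)>\max\{w(iz),w(kz)\}.
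\]
With positive probability the good integers have positive density, while $\max_{0\le k\le n}|w(kz)|=o(n)$. On this event, the pigeonhole principle gives three good integers $0\le i<j<k$ for which $w(iz)$, $w(jz)$ and $w(kz)$ lie in an interval of length $\delta$. They form a peak, because $w(jz+\alpha)>w(jz)+\delta$. Hence there is $N$ such that $[0,N)$ contains a peak with positive probability.

We claim that if $(i,j,k)$ is a peak and $l<i$ is good, then $\gamma_l$ and $\gamma_k$ are disjoint. Put $s=w(jz+\alpha)$. By \eqref{eq:mono}, $w\ge s$ on $\gamma'_j$, while $w<s$ on $\gamma_i$ and $\gamma_k$. Suppose that $\gamma_l$ meets $\gamma_k$. By $(*)$, the ray $\gamma'_j$ meets one of them, and it must be $\gamma_l$, say at $y$. By \eqref{eq:mono}, $w\ge s$ on $\gamma_l$ up to $y$. Now $(*)$, applied to $l<i<j$, shows that $\gamma_i$ contains a site where $w\ge s$. This contradiction proves the claim.

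Choose a peak in each interval $[rN,(r+1)N)$, $r\ge0$, that contains one, and take the ray $\gamma_k$ at its last index. These rays are pairwise disjoint by the claim. Apply the ergodic theorem to $V^{Nz}$. We obtain a constant $c_1>0$ and an event $G$ of positive probability on which, for all large $n$, at least $c_1n$ disjoint $u_1$-tight rays start in $\Z z\cap B(n)$.

\smallskip\noindent\emph{Step 3. The rays are almost $v$-tight.}
The potential $g=u_1-v$ has slope zero. Let $\eta_n$ be the maximum of $|g|/n$ over $\Z z\cap B(n)$ and the four sides of $B(2n)$. Then $\eta_n\to0$ in probability. For example, the maximum of $|g|$ over the right side is at most
\[
|g(2ne_1)|+\max_{|k|\le2n}|g(2ne_1+ke_2)-g(2ne_1)|,
\]
and the second term has the law of $\max_{|k|\le2n}|g(ke_2)|$.

Stop each ray from Step 2 when it first reaches a side of $B(2n)$. It has at least $n$ edges. The $v$-defect of a $u_1$-tight edge $(x,y)$ is $g(x)-g(y)$. So the $v$-defects along a stopped ray, which are nonnegative, add up to at most $2\eta_nn$.

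Fix $L$ and $\e>0$. Let $E_{L,\e}(x)$ be the event that $x$ is the midpoint of a self-avoiding path of $2L$ edges, each of $v$-defect at most $\e$. A stopped ray has at most $2\eta_nn/\e$ edges of larger defect. So $E_{L,\e}(x)$ occurs for at least $n-2L-4L\eta_nn/\e$ of its sites $x$. Since the rays are disjoint, with probability at least $\Prob(G)-o(1)$ it occurs for at least $c_1n^2/2$ sites of $B(2n)$. Taking expectations and letting $n\to\infty$ gives
\[
\Prob(E_{L,\e}(0))\ge c_1\Prob(G)/32 .
\]
This bound does not depend on $L$ or $\e$. Let $\e\to0$ and then $L\to\infty$. By K\"onig's lemma, the origin lies on a doubly infinite $v$-tight path with positive probability. This event depends only on the weights, so by ergodicity such a path exists somewhere almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Correctors for $p$ correspond to solutions of slope $p$ on $\W$, and $\W$ is an extension of itself. This gives one direction of (2).

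For the other, let $u$ be a solution of slope $p$ on an extension. As in the Yamada--Watanabe argument, let $u_1,u_2$ be conditionally independent given the weights, each with the conditional law of $u$. The law of $(\tau,u_1,u_2)$ is translation invariant, so it defines an extension on which $u_1$ and $u_2$ are solutions of slope $p$.

If $u_1=u_2$ almost surely, then the conditional law is a point mass and $u$ is a function of the weights. Otherwise, by Proposition~\ref{prop:two}, the subsolution of Corollary~\ref{cor:sub} has a tight ray, and Lemma~\ref{lem:lax} gives a solution of slope $p$ on $\W$. This proves (2).

Part (1) follows from (2) and Proposition~\ref{prop:weak}. Part (3) follows from Corollary~\ref{cor:sub} and Proposition~\ref{prop:two}, because a doubly infinite tight path is a bigeodesic.
\end{proof}

\section{Proof of Nonexistence in Higher Dimensions}

Fix $d\ge3$ and $\delta>0$. By scaling, it suffices to construct weights with values in $[1,1+4\delta]$. Distances in this section are $l^1$ distances. The constants $c,C>0$ depend only on $d$ and $\delta$, and may change from line to line.

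\subsection{Cubes and Planes}
Let $\ell_1=2$ and $\ell_{k+1}=\ell_k^5$. We use Rokhlin's lemma for $\Z^d$ \cite{Co,KW}. It says that for a free measure-preserving action on a standard probability space, and any $N$ and $\e>0$, there is an event whose translates by $\{0,\dots,N-1\}^d$ are disjoint and cover all but measure $\e$.

Apply it to an i.i.d.\ field of uniform variables, with $N=\ell_{k+1}^2+k+2$ and $\e=2^{-k}$, and trim the resulting cubes. For each $k\ge1$ we obtain a family of cubes in $\Z^d$, called \emph{$k$-cubes}, which is an equivariant function of the field and has these properties:
\begin{itemize}
\item each $k$-cube has $\ell_{k+1}^2$ sites per side;
\item distinct $k$-cubes are at distance greater than $k+2$;
\item the origin lies in no $k$-cube with probability at most $2^{-k}+Ck\ell_{k+1}^{-2}$.
\end{itemize}
Write $Q_k(x)$ for the $k$-cube containing $x$, when there is one, and put $Q_k=Q_k(0)$.

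Give each $k$-cube $Q$ a uniform sign $\sigma(Q)\in\{\pm1\}$ and two uniform offsets $o^+(Q),o^-(Q)\in\{1,\dots,\ell_k\}^d$, all independent. They are read at the lowest corner $y(Q)$ of $Q$ from a second, independent i.i.d.\ field. For $\lambda=\pm$, which we identify with $\pm1$, the \emph{planes of $Q$ of color $\lambda$} are the hyperplanes
\[
\{x\in\Z^d:x_i=n\},\qquad 1\le i\le d,\quad n\equiv y_i(Q)+o^\lambda_i(Q)\pmod{\ell_k}.
\]
A $k$-cube $Q$ is \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] $Q$ is contained in a $(k+1)$-cube $Q'$, called its parent, and $Q'$ is contained in a $(k+2)$-cube $Q''$.
\item[(R2)] Each plane of $Q$ is at distance greater than $k+2$ from every parallel plane of the opposite color that belongs to $Q$ or $Q'$.
\item[(R3)] $Q$ is at distance greater than $k+2$ from all planes of $Q''$.
\end{enumerate}
A cube is \emph{kept} if it and all its ancestors are regular.

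\begin{lemma}\label{lem:bc}
Almost surely there is $k_0$ such that for all $k\ge k_0$ the cube $Q_k$ exists, is kept, and contains $B(\ell_{k+1})$, and no plane of $Q_{k+1}$ meets $B(\ell_k^4)$.
\end{lemma}

\begin{proof}
Given that $Q_k$ exists, the position of the origin in it is uniform, by stationarity. So the probability that $Q_k$ does not exist or does not contain $B(\ell_{k+1})$ is at most $2^{-k}+C/\ell_{k+1}$. By the Borel--Cantelli lemma, for all large $k$ we have
\[
B(\ell_{k+1})\subset Q_k\subset B(\ell_{k+1}^2)\subset Q_{k+1},
\]
which gives (R1).

Now condition on the cubes. Since $\ell_k$ divides $\ell_{k+1}$, condition (R2) fails for $Q_k$ with probability at most $Ck/\ell_k$. Condition (R3) fails with probability at most $C\ell_{k+1}^2/\ell_{k+2}$. A plane of $Q_{k+1}$ meets $B(\ell_k^4)$ with probability at most $C/\ell_k$. All these bounds are summable.
\end{proof}

\subsection{Heights and Weights}
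A site $x$ is \emph{marked at level $k$ with color $\lambda$} if it lies in a kept $k$-cube $Q$ and, for at least $d-1$ indices $i$, the hyperplane through $x$ normal to $e_i$ is a plane of color $\lambda$ of $Q$ or of its parent.

Because $d\ge3$, any two sets of $d-1$ indices intersect. So by (R2) a site has at most one color at each level. By Lemma~\ref{lem:bc}, it is marked at only finitely many levels. Let $\cM$ be the set of marked sites. For $x\in\cM$, the \emph{level} $\kappa(x)$ is the largest level at which $x$ is marked, and the \emph{color} $\lambda(x)$ is its color at that level.

For $k\ge k_0$, let $\Gamma_k^\lambda$ be the set of sites lying on at least $d-1$ planes of $Q_k$ of color $\lambda$. It is a grid of axis-parallel lines with mesh $\ell_k$. Its \emph{nodes} are the sites lying on $d$ such planes. Lemma~\ref{lem:bc} implies:
\begin{equation}\label{eq:window}
\begin{gathered}
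\text{in $B(\ell_k^4)$ all levels are at most $k$, and the sites}\\
\text{of level $k$ and color $\lambda$ are exactly those of $\Gamma_k^\lambda$.}
\end{gathered}
\end{equation}

Put $\sigma_j(x)=\sigma(Q_j(x))$, or $\sigma_j(x)=0$ if $Q_j(x)$ does not exist. Define the \emph{height} of $x\in\cM$ by
\[
h(x)=2\lambda(x)\kappa(x)+\lim_{n\to\infty}\Bigl(\sum_{j=\kappa(x)+1}^n\sigma_j(x)-\sum_{j=1}^n\sigma_j(0)\Bigr).
\]
The limit exists because $Q_j(x)=Q_j$ for large $j$. The second sum does not depend on $x$, so the differences $h(x)-h(y)$ are translation covariant.

\begin{lemma}\label{lem:lip}
For $x,y\in\cM$ we have $|h(x)-h(y)|\le4|x-y|_1$. If $x,y\in\cM$ are neighbors and $\kappa(x)\ge\kappa(y)$, then they have the same color $\lambda$, and one of the following holds:
\begin{enumerate}
\item they have the same level $k$, lie in the same $k$-cube, and $h(x)=h(y)$;
\item $\kappa(x)=\kappa(y)+1$ and $\lambda(h(x)-h(y))\in\{1,3\}$.
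\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\neq y$ have levels $k\ge j$, and let $n\ge k$ be least with $Q_n(x)=Q_n(y)$. Then
\[
|h(x)-h(y)|\le2k+2j+(n-k)+(n-j)\le4n .
\]
So we may assume that $|x-y|_1\le n$, which is always the case for neighbors. Distinct $(n-1)$-cubes are farther apart than this, so $n=k$.

The site $x$ lies on a plane of $Q_k(x)$ or $Q_{k+1}(x)$. If $j\le k-2$, this contradicts (R3) for $Q_{k-2}(y)$ or $Q_{k-1}(y)$. Hence $j\in\{k-1,k\}$.

Since $d\ge3$, there is an index $i$ that counts toward the markings of both $x$ and $y$. It gives two parallel planes, of colors $\lambda(x)$ and $\lambda(y)$, at distance at most $k$. The first belongs to $Q_k(x)$ or $Q_{k+1}(x)$, and the second to $Q_j(y)$ or $Q_{j+1}(y)$. If $j=k-1$, then (R3) for $Q_{k-1}(y)$ shows that the first belongs to $Q_k(x)$. In all cases the two planes belong to one kept cube, or to a kept cube and its parent, of level at least $k-1$. By (R2), $\lambda(x)=\lambda(y)=\lambda$.

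Finally, $h(x)-h(y)$ equals $0$ if $j=k$, and $2\lambda-\sigma_k(x)$ if $j=k-1$.
\end{proof}

We now define the weights. For neighbors $x,y$ put
\[
\tau(x,y)=\begin{cases}1+\delta|h(x)-h(y)|&\text{if }x,y\in\cM,\\ 1+4\delta&\text{otherwise.}\end{cases}
\]
They lie in $[1,1+4\delta]$ and are an equivariant function of the two i.i.d.\ fields. Cutting a path at its marked sites and using Lemma~\ref{lem:lip}, we get
\begin{equation}\label{eq:lower}
T(x,y)\ge|x-y|_1+\delta|h(x)-h(y)|\qquad\text{for }x,y\in\cM .
\end{equation}

The \emph{flip} is the map $(\sigma,o^+,o^-)\mapsto(-\sigma,o^-,o^+)$, applied to all cubes at once. It preserves the probability measure, the kept cubes, the set $\cM$ and the levels. It exchanges the colors and replaces $h$ by $-h$. In particular, \emph{the flip does not change the weights}.

\subsection{Geodesics}

\begin{lemma}\label{lem:node}
Almost surely, for all large $k$, every geodesic ray from the origin passes through a node of $\Gamma_k^+$ or $\Gamma_k^-$ in $B(\ell_k^4)$.
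\end{lemma}

\begin{proof}
Stop the ray at its first site $y$ with $|y|_\infty=\ell_k^4$. By \eqref{eq:window}, the edges of $\Gamma_k^+$ in $B(\ell_k^4)$ have weight $1$. Travelling along this grid shows that $T(0,y)\le|y|_1+C\ell_k$.

The stopped ray has at least $|y|_1\ge\ell_k^4$ edges, and every weight other than $1$ is at least $1+\delta$. So at most $C\ell_k$ of its edges have weight other than $1$. For large $k$ it therefore contains a segment of at least $c\ell_k^3$ consecutive edges of weight $1$. This segment is a geodesic, so its endpoints are at distance at least $c\ell_k^3/(1+4\delta)$.

By Lemma~\ref{lem:lip}, the sites of the segment have a common color $\lambda$ and a common level $j\le k$, and they lie in one $j$-cube. For $j<k$ a $j$-cube has diameter at most $d\ell_k^2$. Thus $j=k$ when $k$ is large, and the segment lies in $\Gamma_k^\lambda$. A connected subset of $\Gamma^\lambda_k$ with no node has fewer than $\ell_k$ sites, so the segment contains a node.
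\end{proof}

For $s\in\{\pm1\}^d$ and $\lambda=\pm$, define
\[
\psi^{s,\lambda}(x)=s\cdot x+\delta\lambda h(x),\qquad x\in\cM .
\]
By \eqref{eq:lower},
\begin{equation}\label{eq:psi}
T(x,y)\ge\psi^{s,\lambda}(y)-\psi^{s,\lambda}(x).
\end{equation}
For $k\ge k_0$, let $Y_k^{s,\lambda}$ be the set of nodes $y$ of $\Gamma_k^\lambda$ with $0\le s_iy_i\le\ell_k^4$ for all $i$. Let $\cC^{s,\lambda}$ be the set of $x\in\cM$ such that, for all large $k$, equality holds in \eqref{eq:psi} for every $y\in Y_k^{s,\lambda}$.

\begin{lemma}\label{lem:C}
The set $\cC^{s,\lambda}$ is translation covariant and almost surely nonempty.
\end{lemma}

\begin{proof}
The planes of $Q_k$ are $\ell_k$-periodic, they miss $B(\ell_{k-1}^4)$, and $\ell_k$ divides $\ell_k^4$. So each plane is at distance greater than $\ell_{k-1}^4$ from the parallel faces of the box that defines $Y_k^{s,\lambda}$. Moving the origin to any fixed site therefore leaves $Y_k^{s,\lambda}$ unchanged for large $k$. This proves covariance.

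For $k\ge k_0$, let $z_k$ be the node of $\Gamma_k^\lambda$ with $0\le s_iz_{k,i}<\ell_k$ for all $i$. By Lemma~\ref{lem:bc}, $s_iz_{k+1,i}>\ell_k^4>s_iz_{k,i}$. Join $z_k$ to $z_{k+1}$ by moving the coordinates to their new values one after another. Every step of this path increases $s\cdot x$ by $1$.

The path lies in $B(\ell_{k+1})\subset Q_k$. At each of its sites, all coordinates but at most one agree with those of $z_k$ or $z_{k+1}$. So all its sites are marked at level $k$. By Lemma~\ref{lem:lip}, they all have the color $\lambda$ of $z_k$. By \eqref{eq:window} for $k+1$, their level is $k$ until $d-1$ coordinates have reached their new values, and $k+1$ from then on. Hence $\lambda h$ is nondecreasing along the path, and the weight of each edge equals the increment of $\psi^{s,\lambda}$ across it.

The same is true of a shortest lattice path within $\Gamma_k^\lambda$ from $z_k$ to any $y\in Y_k^{s,\lambda}$, since $h$ is constant along it. Concatenating these paths shows that $z_{k_0}\in\cC^{s,\lambda}$.
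\end{proof}

\subsection{No Solution Is a Function of the Weights}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Suppose that $u$ is a solution on $\W$. We regard it as a function of the underlying i.i.d.\ fields, and as such it is invariant under the flip. Put
\[
M^{s,\lambda}=\sup_{x\in\cC^{s,\lambda}}\{u(x)+\psi^{s,\lambda}(x)\}\in(-\infty,\infty].
\]

\smallskip\noindent\emph{Step 1. Some $M^{s,\lambda}$ is finite.}
A $u$-tight ray from the origin is a geodesic. By Lemma~\ref{lem:node}, there is a pair $(s,\lambda)$ such that this ray contains a site $y_k\in Y_k^{s,\lambda}$ for infinitely many $k$. Write $\psi=\psi^{s,\lambda}$ and fix $x_0\in\cM$. By tightness and \eqref{eq:psi},
\[
u(y_k)=-T(0,y_k)\le T(0,x_0)-T(x_0,y_k)\le T(0,x_0)+\psi(x_0)-\psi(y_k).
\]
For $x\in\cC^{s,\lambda}$ and all large $k$ of this kind,
\[
u(x)+\psi(x)\le u(y_k)+T(x,y_k)+\psi(x)=u(y_k)+\psi(y_k)\le T(0,x_0)+\psi(x_0).
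\]
Hence $M^{s,\lambda}<\infty$.

\smallskip\noindent\emph{Step 2. Both colors give a finite value.}
Each event $\{M^{s,\lambda}<\infty\}$ is translation invariant by Lemma~\ref{lem:C}. By Step 1 and ergodicity, one of them has probability $1$. The flip fixes $u$, exchanges $\psi^{s,+}$ with $\psi^{s,-}$, and exchanges $\cC^{s,+}$ with $\cC^{s,-}$. So for some deterministic $s$, both $M^{s,+}$ and $M^{s,-}$ are almost surely finite. For $x\in\cM$ put
\begin{align*}
f(x)&=\bigl(u(x)+\psi^{s,+}(x)-M^{s,+}\bigr)-\bigl(u(x)+\psi^{s,-}(x)-M^{s,-}\bigr)\\
&=2\delta h(x)-M^{s,+}+M^{s,-}.
\end{align*}
A change of origin alters $u$ and $\psi^{s,\pm}$ by additive constants, which cancel in each bracket. Thus $f$, extended by $+\infty$ off $\cM$, is a stationary field.

Choose $N$ such that $\theta=\Prob(|f(0)|\le N)>0$. The i.i.d.\ fields are mixing, so $\Prob(|f(0)|\le N,\ |f(x)|\le N)\to\theta^2$ as $|x|_1\to\infty$. Consequently
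\begin{equation}\label{eq:tight}
\liminf_{|x|_1\to\infty}\Prob\bigl(0,x\in\cM,\ |h(x)-h(0)|\le N/\delta\bigr)\ge\theta^2>0 .
\end{equation}

\smallskip\noindent\emph{Step 3. The heights are not tight.}
Condition on the cubes and the offsets. They determine $\cM$, the levels and the colors, and they are independent of the signs. Suppose that $0,x\in\cM$, and let $n(x)\ge\max\{\kappa(0),\kappa(x)\}$ be least with $Q_{n(x)}(x)=Q_{n(x)}$. Since $|x|_\infty<\ell_{n(x)+1}^2$, we have $n(x)\to\infty$ as $|x|_1\to\infty$.

The difference $h(x)-h(0)$ is a constant plus a sum of independent uniform signs. This sum includes $-\sigma(Q_j)$ for every $j$ with $\kappa(0)<j<n(x)$. A sum of at least $r\ge1$ such signs lies in a given interval of length $2N/\delta$ with probability at most $C(N+1)r^{-1/2}$. By bounded convergence, the probability in \eqref{eq:tight} tends to $0$. This contradiction shows that there is no solution on $\W$.

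For the last assertion, suppose that $\cH(\phi,p,0,\cdot)=t$ almost surely, with $\phi\in S$ and $p\ne0$. Theorem~\ref{thm:formula} gives $t\ge H(p)>0$. Then $(\phi(x)+p\cdot x)/t$ satisfies \eqref{eq:dpp} and is a solution on $\W$, which is impossible.
\end{proof}

\end{document}
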